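\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Th}{\Theta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\XX}{\mathfrak X}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Algebras with the same geometry: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Plotkin proved that two commutative algebras over an infinite field
have the same algebraic geometry exactly when they have the same
quasi-identities up to an automorphism of the field. We give a short
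proof whose only external input is Hilbert's basis theorem. It needs
neither similarity and coordination of algebras nor a decomposition of
automorphisms of the category of free algebras. We also give short
proofs of Plotkin's criteria for arbitrary varieties, Lie algebras and
abelian groups, and show that in the commutative case his correctness
assumption can be dropped.
\end{abstract}

\maketitle

\centerline{INTRODUCTION}

\subsection{}
Let $H$ be an algebra in a variety $\Th$. The solution sets of systems
of equations over $H$, with the maps given by words, form a category
$K_\Th(H)$. In \cite{P} two algebras are regarded as having the same
geometry if these categories are isomorphic, or equivalent, by means of
\emph{correct} functors, that is, functors which respect the ambient
affine spaces. The problem is to express this in terms of the algebras
themselves.

\subsection{}
The principal answer in \cite{P} concerns the variety $\Com$-$P$ of
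commutative associative algebras with unit over a field $P$. It is
Theorem~9 there, in the numbering of the arXiv version, and
Theorem~\ref{main} below.

\emph{Let $P$ be infinite, and let $H_1,H_2$ be nonzero algebras in
$\Th=\Com$-$P$. Then each of the following implies the other two:}
\begin{enumerate}
\item[1)] \emph{$K_\Th(H_1)$ and $K_\Th(H_2)$ are correctly isomorphic;}
\item[2)] \emph{$K_\Th(H_1)$ and $K_\Th(H_2)$ are correctly equivalent;}
\item[3)] \emph{some algebra semi-isomorphic to $H_1$ has the same
quasi-identities as $H_2$.}
\end{enumerate}

We prove this over any field, assuming that $H_1$ and $H_2$ generate
$\Th$. For nonzero algebras over an infinite field this assumption
always holds.

\subsection{}
The earlier proofs pass to the category $\Th^0$ of free algebras and
then come back. In \cite{P}, conditions 1) and 2) are first translated
into relations called similarity and coordination. An autoequivalence of
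$\Th^0$ is replaced by an automorphism \cite{Z}, which is semi-inner by a
theorem of Berzins \cite{B} (see \cite{BL} for arbitrary fields). This
automorphism is factored, the coordination is factored accordingly, and
the action of each factor on closed congruences is computed.

The shortest route previously known to us uses the verbal operations of
Plotkin and Zhitomirski \cite{PZ1,PZ2}, together with Tsurkov's theorem
\cite{T1}; see also the recent account \cite{T2}. It simplifies the
description of automorphisms of $\Th^0$ a great deal. It still needs the
translation, the passage from equivalences to automorphisms, the
factorization and the transport of closed congruences.

\subsection{}
Our proof omits these four steps. We keep the given equivalence $\Phi$
on the whole category of coordinate algebras. Elements of $A$ are
morphisms $P[x]\to A$, so $\Phi$ gives a bijection $A\to\Phi(A)$. After
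a normalization, divisibility by $xy$ shows that this bijection is
multiplicative, and the distributive law shows that it is additive. Thus
$H_1$ and $H_2$ have the same coordinate algebras up to one automorphism
of $P$, which is condition 3).

The bijections are not new. Studying an equivalence through a free
object of rank one goes back to Freyd \cite{F} and, for the category of
all algebras over a domain, to Clark and Bergman \cite{CB}; see
\cite{AG,D} for schemes. Proposition~\ref{elements} below is the version
for two categories of a construction in \cite{PZ1,PZ2,Z}, and
recognizing addition by homogeneity is taken from the Lie example in
\cite{PZ2}. Our contribution to the main proof is the direct application
to coordinate algebras and the divisibility argument. The latter takes
the place of the degree bounds and undetermined coefficients used for
associative algebras in \cite{PZ2}.

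\subsection{}
Section~1 contains the definitions. Section~2 proves the two universal
criteria \cite[Theorems 7 and 8]{P} by one construction; nothing later
depends on it. Section~3 introduces the bijections. The main theorem is
proved in 4.1, using only Sections~1 and~3. The rest of Section~4 is
supplementary: it removes the correctness assumption for $\Com$-$P$, and
treats Lie algebras and abelian groups. No result of \cite{P} is
assumed.

\section{Basic definitions}

\subsection{Algebraic sets and coordinate algebras}

The objects of $\Th^0$ are the free algebras $W=W(X)$ of $\Th$, where
$X$ is a finite, possibly empty, subset of a fixed infinite set. Put
$W_n=W(x_1,\dots,x_n)$. For $T\subset W\times W$ and
$S\subset\Hom(W,H)$ let
\[
T'_H=\{\nu\colon W\to H\mid T\subset\Ker\nu\},\qquad
S'=\bigcap_{\nu\in S}\Ker\nu .
\]
The sets $T'_H$ are the \emph{algebraic sets}, and the congruences $S'$
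are the \emph{$H$-closed} ones. The two operations are mutually inverse
bijections between these families. We write $\Cl_H(W)$ for the set of
$H$-closed congruences of $W$; the least one containing $T$ is
$T''_H=(T'_H)'$.

The objects of $K_\Th(H)$ are the algebraic sets, each taken with its
ambient space $\Hom(W,H)$. Its morphisms are the maps $\nu\mapsto\nu h$,
where $h$ is a morphism of $\Th^0$. The objects of $C_\Th(H)$ are the
\emph{coordinate algebras} $W/T$, one for each $W$ and each
$T\in\Cl_H(W)$. Its morphisms are all homomorphisms.

The map $\nu\mapsto\nu h$ takes an algebraic set $S_1$ into an algebraic
set $S_2$ exactly when $h(S_2')\subset S_1'$. Two homomorphisms $h$ give
the same map exactly when they agree modulo $S_1'$. Moreover, every
homomorphism of coordinate algebras lifts to the free algebras. Hence
$K_\Th(H)$ is isomorphic to the category opposite to $C_\Th(H)$, and we
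work with $C_\Th(H)$ throughout.

By definition, $T$ is $H$-closed if and only if homomorphisms to $H$
separate the elements of $W/T$. So the coordinate algebras are, up to
isomorphism, the finitely generated algebras embeddable in Cartesian
powers of $H$ (the empty power included). Denote this class by $\XX(H)$.

\subsection{Correctness}

Given $H_1$ and $H_2$, put $\Th_i=\Var(H_i)$ and $C_i=C_{\Th_i}(H_i)$.
Replacing $\Th$ by $\Th_i$ changes neither the algebraic sets over $H_i$
nor the maps between them. The free algebras of $\Th_i$ embed in powers
of $H_i$, so $\Th_i^0$ is a full subcategory of $C_i$. It corresponds to
the affine spaces.

\begin{defn}
A functor $\Phi\colon C_1\to C_2$ is \emph{correct} if it takes
$\Th_1^0$ into $\Th_2^0$ and takes every natural homomorphism
$\mu_T\colon W\to W/T$ to a natural homomorphism. The categories
$K_\Th(H_1)$ and $K_\Th(H_2)$ are \emph{correctly equivalent}
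(\emph{correctly isomorphic}) if there are mutually quasi-inverse
(mutually inverse) correct functors $\Phi\colon C_1\to C_2$ and
$\Psi\colon C_2\to C_1$.
\end{defn}

When correctness is a hypothesis, we shall use only the first of its two
requirements.

\subsection{Geometrical equivalence}

Algebras $H_1,H_2\in\Th$ are \emph{geometrically equivalent} if they
have the same closed congruences in every $W$, that is, if
$\XX(H_1)=\XX(H_2)$. Call $\Th$ \emph{noetherian} if all congruences of
all $W_n$ are finitely generated. The variety $\Com$-$P$ is noetherian
by Hilbert's basis theorem. The following fact is standard.

\begin{prop}\label{quasi}
In a noetherian variety, geometrical equivalence amounts to having the
same quasi-identities.
\end{prop}

\begin{proof}
Any $T\subset W\times W$ generates the same congruence as some finite
$T_0$. Then, for every $H$, a pair $(w,w')$ lies in $T''_H$ exactly when
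the quasi-identity $\bigwedge_{(u,v)\in T_0}u=v\Rightarrow w=w'$ holds
in $H$. All quasi-identities have this form. So the quasi-identities of
$H$ and the closure operators $T\mapsto T''_H$ determine each other.
\end{proof}

\subsection{Twisted algebras}

Let $\Th$ be $\Com$-$P$ or the variety $\Lie$-$P$ of Lie algebras over
$P$, and let $\sigma\in\Aut(P)$. A \emph{$\sigma$-semi-isomorphism} is a
ring isomorphism $s\colon A\to B$ with
$s(\lambda a)=\sigma(\lambda)s(a)$. Equivalently, it is an isomorphism
$A^\sigma\to B$, where $A^\sigma$ is the ring $A$ with the scalar
multiplication $\lambda\circ a=\sigma^{-1}(\lambda)a$. Twisting respects
subalgebras, generating sets and Cartesian powers. Therefore
\begin{equation}\label{twistclass}
A\in\XX(H)\iff A^\sigma\in\XX(H^\sigma).
\end{equation}

\begin{prop}\label{twist}
Let $\Var(H_1)=\Var(H_2)=\Th$. If $H_1^\sigma$ is geometrically
equivalent to $H_2$, then $K_\Th(H_1)$ and $K_\Th(H_2)$ are correctly
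isomorphic.
\end{prop}

\begin{proof}
Applying $\sigma$ to coefficients gives a $\sigma$-semi-automorphism
$\sigma_W$ of each free algebra $W$. For $A=W/T$ it induces a
$\sigma$-semi-isomorphism $\sigma_A\colon A\to W/\sigma_W(T)$. By
\eqref{twistclass}, $T$ is $H_1$-closed exactly when $\sigma_W(T)$ is
$H_2$-closed. Set $\Phi(A)=W/\sigma_W(T)$, and
$\Phi(f)=\sigma_Bf\sigma_A^{-1}$ for $f\colon A\to B$. This functor
fixes every $W$ and takes $\mu_T$ to $\mu_{\sigma_W(T)}$. The same
construction with $\sigma^{-1}$ gives its inverse.
\end{proof}

\section{Geometrical similarity and coordination}

\subsection{The two relations}

In this section the varieties are arbitrary. For $u,v\colon V\to W$
write $u\equiv v\pmod T$ if $\mu_Tu=\mu_Tv$. This is the relation
$\beta_{V,W}(T)$ of \cite{P}.

\begin{defn}
The algebras $H_1,H_2$ are \emph{geometrically coordinated} if there are
mutually quasi-inverse functors $\vp\colon\Th_1^0\to\Th_2^0$,
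$\psi\colon\Th_2^0\to\Th_1^0$ and injections
$\Cl_{H_1}(W)\to\Cl_{H_2}(\vp(W))$, $T\mapsto T^\vp$, such that
\begin{equation}\label{beta}
u\equiv v\pmod T\iff\vp(u)\equiv\vp(v)\pmod{T^\vp}
\end{equation}
for all $u,v\colon V\to W$ in $\Th_1^0$, together with injections
$T\mapsto T^\psi$ having the same property for $\psi$. They are
\emph{geometrically similar} if there are an isomorphism $\vp$ and
bijections $T\mapsto T^\vp$ satisfying \eqref{beta}.
\end{defn}

Let $\ve\colon1\to\psi\vp$ be an isomorphism of functors. Apply
\eqref{beta}, for $\vp$ and then for $\psi$, to morphisms
$u,v\colon W_1\to W$, which correspond to arbitrary elements of $W$.
Since $\psi\vp(u)\ve_{W_1}=\ve_Wu$, we get
\begin{equation}\label{back}
(T^\vp)^\psi=\ve_W(T).
\end{equation}
So injectivity of the maps $T\mapsto T^\vp$ and $T\mapsto T^\psi$ is
automatic. If $\psi=\vp^{-1}$, we can take $\ve=1$, and these maps are
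mutually inverse. Conversely, the inverses of the bijections in a
similarity satisfy \eqref{beta} for $\vp^{-1}$. Thus similarity is
coordination with $\psi=\vp^{-1}$.

\subsection{The universal theorem}

The idea is to let the functor $\Hom(E,-)$, for a suitable $E$, define
$\Phi$ on morphisms. Then there are no choices of lifts to compare, and
composition is preserved automatically.

\begin{thm}\label{universal}
Correct equivalence of $K_\Th(H_1)$ and $K_\Th(H_2)$ is equivalent to
geometrical coordination of $H_1$ and $H_2$, and correct isomorphism is
equivalent to geometrical similarity.
\end{thm}

\begin{proof}
Given correct $\Phi,\Psi$, let $\vp,\psi$ be their restrictions to free
algebras. Put $T^\vp=\Ker\Phi(\mu_T)$ and $T^\psi=\Ker\Psi(\mu_T)$.
These congruences are closed, being kernels of homomorphisms into
coordinate algebras. Condition \eqref{beta} holds because the functors
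are faithful.

Conversely, let a coordination be given. Choose $E$ in $\Th_1^0$ such
that $\vp(E)$ is free on one element $e$. Then $u\mapsto\vp(u)(e)$ is a
bijection $\Hom(E,W)\to\vp(W)$. By \eqref{beta} it carries congruence
modulo $T$ to $T^\vp$. In particular, if $T$ is equality, so is $T^\vp$.
For $A=W/T$ put $\Phi(A)=\vp(W)/T^\vp$. Every morphism $E\to A$ lifts to
$W$, so we obtain a bijection
\[
t_A\colon\Hom(E,A)\to\Phi(A),\qquad t_A(\mu_Tu)=\mu_{T^\vp}\vp(u)(e).
\]
For $f\colon A\to B=V/R$ define $\Phi(f)$ by
$\Phi(f)(t_A(g))=t_B(fg)$. This rule preserves composition and
identities. If $h\colon W\to V$ lifts $f$, then evaluation at
$\vp(u)(e)$ gives
\begin{equation}\label{lift}
\Phi(f)\,\mu_{T^\vp}=\mu_{R^\vp}\,\vp(h).
\end{equation}
Hence $\Phi(f)$ is a homomorphism, $\Phi$ extends $\vp$, and
$\Phi(\mu_T)=\mu_{T^\vp}$. So $\Phi$ is a correct functor.

Construct $\Psi$ from $\psi$ in the same way. By \eqref{back}, $\ve_W$
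induces an isomorphism $A\to\Psi\Phi(A)$. It is natural, because
$\psi\vp(h)$ lifts $\Psi\Phi(f)$ by \eqref{lift}, and
$\psi\vp(h)\ve_W=\ve_Vh$. Symmetrically, $\Phi\Psi\cong1$. For a
similarity we have $\ve=1$, and these isomorphisms are identities.
\end{proof}

\section{The action of an equivalence on elements}

In this section $\Var(H_1)=\Var(H_2)=\Th$, and $\Phi\colon C_1\to C_2$
is an equivalence with quasi-inverse $\Psi$.

\subsection{The free algebra of rank one}\label{rank}

The algebra $W_n$ is the coproduct of $n$ copies of $W_1$ in $\Th$,
hence also in $C_1$ and $C_2$, and equivalences preserve coproducts. If
$\Phi$ and $\Psi$ are correct, then $\Phi(W_1)\cong W_k$ and
$\Psi(W_1)\cong W_n$ for some $k,n$, whence
$W_1\cong\Phi(W_n)\cong W_{kn}$. Rank is an isomorphism invariant of
polynomial algebras, of free Lie algebras and of free abelian groups. In
these three cases, therefore, $kn=1$ and $\Phi(W_1)\cong W_1$.

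\subsection{Elements and words}

\begin{prop}\label{elements}
Let $\Phi(W_1)$ be free on one element $e$. For an element $a$ of an
object $A$ of $C_1$, let $\hat a\colon W_1\to A$ send $x_1$ to $a$, and
put $s(a)=\Phi(\hat a)(e)$. Then $s\colon A\to\Phi(A)$ is a bijection.
For each $n\ge0$ there is a permutation $w\mapsto w^*$ of $W_n$, fixing
$x_1,\dots,x_n$, such that for all $A$ and all $a_i\in A$
\begin{equation}\label{word}
s\bigl(w(a_1,\dots,a_n)\bigr)=w^*\bigl(s(a_1),\dots,s(a_n)\bigr).
\end{equation}
These permutations commute with substitution: for $a_i\in W_k$,
\begin{equation}\label{subst}
w(a_1,\dots,a_n)^*=w^*(a_1^*,\dots,a_n^*).
\end{equation}
\end{prop}

\begin{proof}
The map $s$ is the composite of the bijections
\[
A\to\Hom(W_1,A)\to\Hom(\Phi(W_1),\Phi(A))\to\Phi(A).
\]
Since $\widehat{f(a)}=f\hat a$, we have $sf=\Phi(f)s$ for every morphism
$f$. The morphisms $\Phi(\hat x_i)$ make $\Phi(W_n)$ a coproduct of $n$
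copies of $\Phi(W_1)$, so $\Phi(W_n)$ is free on $s(x_1),\dots,s(x_n)$.
The equation
\[
s(w)=w^*\bigl(s(x_1),\dots,s(x_n)\bigr)
\]
therefore defines a permutation of $W_n$ fixing the $x_i$. Apply
$\Phi(f)$ to it, where $f\colon W_n\to A$ sends $x_i$ to $a_i$. This
gives \eqref{word}, and \eqref{subst} is the case $A=W_k$.
\end{proof}

\section{Commutative algebras, Lie algebras and abelian groups}

We write $x,y,z$ for $x_1,x_2,x_3$. The field $P$ is arbitrary.

\subsection{The main theorem: $\Th=\Com$-$P$}

\begin{thm}\label{main}
Let $\Var(H_1)=\Var(H_2)=\Th=\Com$-$P$. Each of the following implies
the other two:
\begin{enumerate}
\item[1)] $K_\Th(H_1)$ and $K_\Th(H_2)$ are correctly isomorphic;
\item[2)] $K_\Th(H_1)$ and $K_\Th(H_2)$ are correctly equivalent;
\item[3)] for some $\sigma\in\Aut(P)$, the algebras $H_1^\sigma$ and
$H_2$ have the same quasi-identities.
\end{enumerate}
\end{thm}

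This contains the statement in the Introduction. Indeed, the algebras
semi-isomorphic to $H_1$ are the copies of the $H_1^\sigma$. Also, a
nonzero algebra contains $P$, and an infinite $P$ generates $\Com$-$P$,
since no nonzero polynomial vanishes on all of $P^n$.

\begin{proof}
Propositions~\ref{quasi} and~\ref{twist} give 3)$\Rightarrow$1), and
1)$\Rightarrow$2) is trivial. Assume 2). By \ref{rank} we have
$\Phi(W_1)=P[e]$, and Proposition~\ref{elements} applies.

\emph{Constants.} On $W_0=P$ we obtain a permutation
$\sigma(\lambda)=\lambda^*$. Replacing the free generator $e$ by
$(e-0^*)/(1^*-0^*)$, we may assume that $0^*=0$ and $1^*=1$.

\emph{Multiplication.} For $w\in P[x,y]$, formula \eqref{subst} gives
$w(x,0)^*=w^*(x,0)$ and $w(0,y)^*=w^*(0,y)$. Since $*$ is a permutation
fixing $0$, it follows that
\[
xy\text{ divides }w\iff xy\text{ divides }w^*.
\]
Thus $xy$ divides $m=(xy)^*$. In the other direction, the polynomial $w$
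with $w^*=xy$ has the form $xy\cdot g$. By \eqref{subst},
\[
xy=(xy\cdot g)^*=m\bigl(m(x,y),\,g^*\bigr).
\]
The polynomial $m$ is divisible by its first argument, so $m(x,y)$
divides $xy$. Hence $m=cxy$ with $c\in P$, and
$c=m(1,1)=(1\cdot1)^*=1$.

\emph{Addition.} Let $p=(x+y)^*$. Applying $*$ to $z(x+y)=zx+zy$, we
get
\[
z\,p(x,y)=p(zx,zy).
\]
So $p$ is a linear form. As $p(1,0)=p(0,1)=1^*=1$, we have $p=x+y$.

By \eqref{word}, every $s\colon A\to\Phi(A)$ is now a ring isomorphism
which acts on constants as $\sigma$. The case $A=P$ shows that
$\sigma\in\Aut(P)$. Hence $\Phi(A)\cong A^\sigma$ for all $A$. Every
object of $C_2$ is isomorphic to some $\Phi(A)$, so
$\XX(H_2)=\XX(H_1^\sigma)$ by \eqref{twistclass}.
Proposition~\ref{quasi} gives 3).
\end{proof}

\subsection{Correctness can be dropped}

The proof of 2)$\Rightarrow$3) used correctness only to obtain
$\Phi(P[x])\cong P[x]$. We can get this from L\"uroth's theorem instead:
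a field $F$ with $P\subsetneq F\subset P(x)$ has the form $P(u)$. The
last paragraph of the proof below is a classical argument on subalgebras
and retracts of polynomial rings; compare \cite{Cohn,Costa}.

\begin{thm}
Under the assumptions of Theorem~\ref{main}, conditions
\textup{1)--3)} hold as soon as $K_\Th(H_1)$ and $K_\Th(H_2)$ are
equivalent as abstract categories.
\end{thm}

\begin{proof}
In $C_i$ the injections are the monomorphisms, because $P[x]$ is an
object. The surjections are the morphisms which factor through no
non-invertible monomorphism into their target, because images belong to
$\XX(H_i)$. So any mutually quasi-inverse $\Phi,\Psi$ preserve
injections, surjections, and projectivity with respect to surjections.
Hence $E=\Phi(P[x])$ and $D=\Psi(P[x])$ are retracts of polynomial
algebras. Neither is the initial object $P$. Thus $D$ contains a
nonconstant polynomial, and $P[x]$ embeds in $D$. Applying $\Phi$, we
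embed $E$ in $P[x]$.

The domain $E$ is integrally closed. Indeed, let $r\colon W\to E$ be a
retraction of a polynomial algebra, and let $a/b$, with $a,b\in E$, be
integral over $E$. Then $a=bc$ for some $c\in W$, and so $a=b\,r(c)$.
Now regard $E$ as a subalgebra of $P[x]$, with fraction field $P(u)$.
After a fractional linear change of $u$ we may assume that
$u(\infty)=\infty$. Then $u$ takes every value in the algebraic closure
of $P$ at a finite point. So a rational function of $u$ with a finite
pole is not a polynomial in $x$, and $E\subset P[u]$. Since $E\ne P$,
the element $u$ is integral over $E$. Hence $E=P[u]$, and the proof of
2)$\Rightarrow$3) applies.
\end{proof}

\subsection{$\Th=\Lie$-$P$}

The next result is \cite[Theorem 11]{P}, where it is deduced from
\cite{MPP}; see \cite{L} for other rings of coefficients. The
computation of the operations, including the final rescaling, follows
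\cite{PZ2}. To include finite fields, we replace homogeneity by the
familiar degree count for an associative polynomial law.

\begin{thm}
Let $\Var(H_1)=\Var(H_2)=\Th=\Lie$-$P$. Then conditions \textup{1)} and
\textup{2)} of Theorem~\ref{main} are both equivalent to geometrical
equivalence of $H_1^\sigma$ and $H_2$ for some $\sigma\in\Aut(P)$.
\end{thm}

\begin{proof}
By Proposition~\ref{twist} and \eqref{twistclass}, it suffices to show
that a correct equivalence satisfies $\Phi(A)\cong A^\sigma$ for one
$\sigma$ and all $A$. Apply \ref{rank} and Proposition~\ref{elements}.
Here $W_0=0$ and $W_1=Px$, so $0^*=0$ and
$(\lambda x)^*=\sigma(\lambda)x$ for a permutation $\sigma$ of $P$. We
use the standard embedding of a free Lie algebra in the free associative
algebra on the same letters.

For $p=(x+y)^*$ we have $p(x,0)=x$, $p(0,y)=y$ and
\[
p(p(x,y),z)=p(x,p(y,z)).
\]
Let $u(x,y)$ be the component of $p$ of highest degree $d\ge1$ in $x$.
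The component of degree $d^2$ in $x$ on the left is $u(u(x,y),z)$. It is
nonzero: the powers of $u$ are linearly independent and do not involve
$z$, so the products $u^{i_0}zu^{i_1}\cdots zu^{i_k}$ are linearly
independent. The right side has degree at most $d$ in $x$. So $d=1$, and
likewise $p$ has degree $1$ in $y$. Thus $p=x+y+\gamma[x,y]$.
Associativity now reads $\gamma^2[[x,z],y]=0$, whence $\gamma=0$. So $s$
is additive and $s(\lambda a)=\sigma(\lambda)s(a)$, which also shows
that $\sigma\in\Aut(P)$.

For $m=[x,y]^*$ we have $m(0,y)=0$ and $m(x+z,y)=m(x,y)+m(z,y)$. A word
of $m$ containing $x$ at least twice would contribute to the left side a
word containing both $x$ and $z$, and no other word of $m$ could cancel
it. So every word of $m$ contains $x$ exactly once, and likewise $y$.
Hence $m=c[x,y]$, and $c\ne0$ because $*$ is injective. Then
$a\mapsto c\,s(a)$ is a $\sigma$-semi-isomorphism $A\to\Phi(A)$.
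\end{proof}

\subsection{Abelian groups}

The second result announced in the introduction of \cite{P} follows in
the same way.

\begin{thm}
For nonperiodic abelian groups $H_1$ and $H_2$, conditions \textup{1)}
and \textup{2)} of Theorem~\ref{main} are both equivalent to coincidence
of the quasi-identities of $H_1$ and $H_2$.
\end{thm}

\begin{proof}
Each $H_i$ generates the variety of all abelian groups, which is
noetherian. If the quasi-identities coincide, then $C_1=C_2$ by
Proposition~\ref{quasi}. Conversely, for a correct equivalence we have
$0^*=0$, so the integral linear form $p=(x+y)^*$ satisfies $p(x,0)=x$
and $p(0,y)=y$. Thus $p=x+y$, and $\Phi(A)\cong A$ for all $A$. So
$\XX(H_1)=\XX(H_2)$, and Proposition~\ref{quasi} applies again.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Aizenbud, A. Gal, \emph{Autoequivalences of the category
of schemes}, arXiv:1611.07771.

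\bibitem{BL} A. Belov-Kanel, R. Lipyanski, \emph{Automorphisms of the
endomorphism semigroup of a free commutative algebra}, arXiv:0903.4839.

\bibitem{B} A. Berzins, \emph{Geometrical equivalence of algebras},
Internat. J. Algebra Comput. \textbf{11} (2001), 447--456.

\bibitem{CB} W. E. Clark, G. M. Bergman, \emph{The automorphism class
group of the category of rings}, J. Algebra \textbf{24} (1973), 80--99.

\bibitem{Cohn} P. M. Cohn, \emph{Subalgebras of free associative
algebras}, Proc. London Math. Soc. (3) \textbf{14} (1964), 618--632.

\bibitem{Costa} D. L. Costa, \emph{Retracts of polynomial rings},
J. Algebra \textbf{44} (1977), 492--502.

\bibitem{D} R. van Dobben de Bruyn, \emph{Automorphisms of categories of
schemes}, arXiv:1906.00921.

\bibitem{F} P. Freyd, \emph{Abelian Categories}, Harper and Row, New
York, 1964.

\bibitem{L} R. Lipyanski, \emph{Automorphisms of the semigroup of
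endomorphisms of free algebras of homogeneous varieties},
arXiv:math/0511654.

\bibitem{MPP} G. Mashevitzky, B. Plotkin, E. Plotkin,
\emph{Automorphisms of the category of free Lie algebras},
arXiv:math/0210187.

\bibitem{P} B. Plotkin, \emph{Algebras with the same (algebraic)
geometry}, Proc. Steklov Inst. Math. \textbf{242} (2003), 165--196;
arXiv:math/0210194.

\bibitem{PZ1} B. Plotkin, G. Zhitomirski, \emph{On automorphisms of
categories of universal algebras}, arXiv:math/0411408.

\bibitem{PZ2} B. Plotkin, G. Zhitomirski, \emph{On automorphisms of
categories of free algebras of some varieties}, arXiv:math/0501331.

\bibitem{T1} A. Tsurkov, \emph{Automorphic equivalence of one-sorted
algebras}, arXiv:math/0509032.

\bibitem{T2} A. Tsurkov, \emph{Categories and functors of universal
algebraic geometry. Automorphic equivalence of algebras},
arXiv:2602.01821.

\bibitem{Z} G. Zhitomirski, \emph{Some remarks on autoequivalences of
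categories}, arXiv:math/0403394.

\end{thebibliography}

\end{document}
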